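\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\play}{\mathcal K}
\newcommand{\bigoh}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Distributed Learning in Logarithmic Time\\for Potential and Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how quickly players can reach equilibrium when each of them observes only his own payoff. We give a deterministic policy which reaches an $\eps$-equilibrium of every smooth monotone game, and hence of every smooth game with a convex potential, in $\poly(d)\log(1/\eps)$ rounds, where $d$ is the dimension of the strategy space. No curvature, uniqueness or genericity assumption is needed, and the dependence on $\eps$ is optimal. Earlier guarantees for distributed learning in these classes were polynomial in $1/\eps$.

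The result follows from a general principle: any centralized procedure that solves a game and its subgames can be reproduced without a communication channel, at a polynomial cost in $d$. We also examine what happens beyond monotonicity. Variationally stable potential games can still be learned in time polynomial in $d$ and $\log(1/\eps)$. Without a potential, there are variationally stable games which a central controller solves in polynomially many rounds, while every distributed policy needs exponentially many.
\end{abstract}

\section{Introduction}

\IEEEPARstart{N}{etworks} without a central controller have to find their operating point by trial and adjustment. A transmitter can measure its own rate, but it usually does not know what the other transmitters are doing, or even which of them affect it. If such a network is modeled as a game, one would like to know \emph{a}) how many rounds of play are needed to come within $\eps$ of equilibrium; \emph{b}) how much of this time is due to the absence of a controller; and \emph{c}) which properties of the game keep this loss small.

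In their study of power allocation over parallel multiple access channels, Mertikopoulos, Belmega, Moustakas and Lasaulce \cite{MBML} proposed an answer to (a): in games with a convex, or merely star-convex, potential, the replicator dynamics need time $\bigoh(\log(1/\eps))$. In this generality, their statement \cite[Thm.~6]{MBML} requires a curvature assumption. For a single user who splits his power as $(p,1-p)$, the potential $(p-\frac12)^4$ gives the replicator equation $\dot p=-4p(1-p)(p-\frac12)^3$, whose interior orbits approach $\frac12$ like $t^{-1/2}$. It thus remains to decide whether \emph{any} distributed policy achieves logarithmic time on the whole class.

Later work has treated the wider classes of monotone \cite{Rosen} and variationally stable games \cite{MZ}. In smooth monotone games with gradient feedback, optimistic gradient play needs $\bigoh(\eps^{-2})$ rounds \cite{GPD}. The accelerated policy of \cite{CZ} needs $\bigoh(1/\eps)$, which is optimal among dimension-free bounds. Logarithmic times are known under strong monotonicity or an error bound \cite{Tseng95,WLZL}, but they involve a condition number which can be infinite. A central controller is in a much better position: the ellipsoid method solves monotone problems in $\poly(d)\log(1/\eps)$ steps \cite{Luthi,NOR}, and Anagnostides, Farina, Sandholm and Zhang \cite{AFSZ} extended it to variationally stable ones. Each of its steps, however, pools the observations of all the players.

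Players can try to pool information by encoding it in their actions. This is straightforward when actions are observed \cite{CS,HM}, and it has also been done through payoffs in zero-sum matrix games \cite{DDK}, through collisions in multi-player bandits \cite{BP}, and through power levels in interference networks \cite{ZVLV,ZLV}. In all these cases the form of the interaction is known in advance. For unknown finite games, the payoff-based rules of \cite{Young,Bab12} rely on interdependence or genericity, and find an equilibrium by search. In a general continuous game, one player may affect another only in a tiny unknown region, only when third parties take particular actions, and without being affected in return.

Our starting point is that the players need not find all such interactions. They can behave as if the undiscovered ones did not exist; if this fails, the failure itself exposes a new one. This answers (b): for classes of games that are closed under taking subgames, decentralization costs a factor $\poly(d)$ and an additive logarithm (Theorem~\ref{thm:transfer}). As a consequence, \emph{every smooth monotone game can be learned from payoffs alone in $\poly(d)\log(1/\eps)$ rounds} (Theorem~\ref{thm:monotone}). To our knowledge, no bound polylogarithmic in $1/\eps$ was known for distributed learning in this class, even for convex potentials and with gradient feedback.

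Variational stability does not pass to subgames, and here the answer to (c) depends on the presence of a potential. With a potential, and in particular for the smooth star-convex games of \cite{MBML}, polylogarithmic time is still achievable (Theorem~\ref{thm:potential}). Without one, decentralization has an exponential cost, whatever signaling scheme is used (Theorem~\ref{thm:lower}).

\paragraph*{Notational Conventions}
We write $|\cdot|$ for the Euclidean norm and $t_+=\max\{t,0\}$. For a set $S$ of players, $(y_S;x_{-S})$ is the profile which agrees with $y$ on $S$ and with $x$ elsewhere. The constants in $\bigoh(\cdot)$ and $\poly(\cdot)$ are absolute.

\section{System Model}

\subsection{Games and Equilibria}

Each player $k\in\play=\{1,\dots,K\}$ chooses an action from a convex body $X_k\subset\R^{d_k}$, $d_k\ge1$. We set $X=\prod_kX_k$ and $d=\sum_kd_k$. The payoffs $u_k\colon X\to\R$ are \emph{smooth}, meaning that they have Lipschitz gradients on $X$. The \emph{marginal utilities} are $v_k=\nabla_{x_k}u_k$, and $v=(v_k)_k$.

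All games are normalized as follows. Each $X_k$ lies in the unit ball and contains the ball of radius $1/d$ about the origin; by John's theorem, this is a choice of affine coordinates. Moreover, $|u_k|\le1$, and both $\nabla u_k$ and $v$ are $1$-Lipschitz. This amounts to dividing the payoffs and $\eps$ by a known bound, which then enters our estimates only through its logarithm.

\begin{definition}
A profile $x$ is an \emph{$\eps$-equilibrium} if
\[
\gap_k(x):=\max_{z\in X_k}\ip{v_k(x)}{z-x_k}\le\eps\quad\text{for all }k\in\play.
\]
\end{definition}

When $u_k$ is concave in $x_k$, this implies that no unilateral deviation gains more than $\eps$. We always take $0<\eps\le\frac12$.

A game is \emph{monotone} if $\ip{v(x)-v(y)}{x-y}\le0$ for all $x,y\in X$. We call it \emph{variationally stable} if some $q\in X$ satisfies the Minty condition
\begin{equation}\label{eq:VS}
\ip{v(x)}{x-q}\le0\quad\text{for all }x\in X.
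\end{equation}
It has a \emph{potential} $\Phi$ if $u_k+\Phi$ is independent of $x_k$ for every $k$, in which case $v=-\nabla\Phi$.

Games with a convex potential are monotone. A monotone game has an equilibrium $q$ \cite{Rosen}, and $q$ satisfies \eqref{eq:VS}. Finally, \eqref{eq:VS} holds if the potential is star-convex in the sense of \cite{MBML}, i.e., convex and increasing along the rays from $q$. In that case every $\eps$-equilibrium has $\Phi(x)-\Phi(q)\le K\eps$.

\subsection{Feedback and Learning Policies}

Play proceeds in synchronous rounds. When the profile $x\in X$ is played, player $k$ observes a single number, which is within $\delta$ of $u_k(x)$. The errors may be adversarial, and $\delta=0$ is exact feedback.

A policy is \emph{distributed} if each player's action depends only on his index, the round number, his own past observations and, for randomized policies, his own coin flips. The policy may depend on the sets $X_k$ and on the target accuracy, but not on the payoff functions. It \emph{$\eps$-equilibrates in time $T$} if, from round $T$ onwards, the players keep playing one and the same $\eps$-equilibrium.

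For comparison, a \emph{central query of tolerance $\eta$} names a profile and returns the payoffs of all the players, each with error at most $\eta$. A \emph{subgame} is the game played by a nonempty set $S\subseteq\play$ when the other players are frozen at some $x_{-S}$.

\section{Learning Policies and Convergence to Equilibrium}

\subsection{The Cost of Decentralization}

A distributed policy that runs for $T$ rounds can be carried out with $T$ central queries. Our first result is a converse (see Appendix~\ref{apx:signal} for the proof).

\begin{theorem}\label{thm:transfer}
Let $\mathcal C$ be a class of games on $X$, and let $0<\eta\le2^{-12}\eps^2d^{-3}K^{-6}$. Suppose that, for each $S\subseteq\play$, one deterministic procedure finds an $\eps/2$-equilibrium of every subgame on $S$ of every game in $\mathcal C$, using at most $Q$ central queries of tolerance $\eta$. If $\delta\le\eta^4$, then a deterministic distributed policy $\eps$-equilibrates every game in $\mathcal C$ in time
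\[
\bigoh\big(dK^{12}\,(Q+\log(1/\eta))\big).
\]
\end{theorem}

\begin{IEEEproof}[Sketch of Proof]
If a move by $j$ has once changed the payoff of $i$, then replaying that situation lets $j$ signal to $i$. Players who can all reach one another in this way form a group, which can act as a central controller. The groups solve their subgames in turn, upstream groups first. If the outcome is not an equilibrium, some group has disturbed a player it could not previously reach. This happens fewer than $K^2$ times. Finally, payoffs are almost affine on short segments, so each signal can carry $\Theta(\log(1/\eta))$ bits. The cost of a central query is therefore independent of its precision.
\end{IEEEproof}

\subsection{Monotone Games}

Subgames of monotone games are monotone. Combining Theorem~\ref{thm:transfer} with the ellipsoid method gives our main result (Appendix~\ref{apx:monotone}). Here and below,
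\[
\delta_\eps=2^{-120}\eps^{16}d^{-36},
\]
so $\delta\le\delta_\eps$ means that payoffs are observed to $\bigoh(\log(d/\eps))$ bits.

\begin{theorem}\label{thm:monotone}
If $\delta\le\delta_\eps$, a deterministic distributed policy $\eps$-equilibrates every monotone game in time
\[
\bigoh\big(d^4K^{12}\log(d/\eps)\big).
\]
In particular, this holds for every game with a convex potential.
\end{theorem}

\begin{remark}
The order $\log(1/\eps)$ cannot be improved, since it is already required for a single player with a smooth concave payoff \cite{NY}. We have not tried to optimize the powers of $d$ and $K$.
\end{remark}

\begin{remark}
With exact feedback, the target accuracy need not be fixed. Restart the policy with $\eps=\exp(-2^j)$ for $j=1,2,\dots$, and hold each outcome for $M$ times the length of the run that produced it. Outside a set of rounds of upper density $\bigoh(1/M)$, the gaps in round $t$ are then at most $\exp(-t/(M\poly(d)))$.
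\end{remark}

\begin{remark}
Suppose that players observe $v_k$ instead of $u_k$, as in \cite{GPD,CZ}, and that only $v$ is assumed Lipschitz. In Appendix~\ref{apx:signal} one can then store each move as a single switch, listen to it through $v_k$, and send all numbers bit by bit. The same proof gives the time $\poly(d)\log^2(1/\eps)$.
\end{remark}

In a Gaussian multiple access channel with single-user decoding, user $k$ selects a covariance matrix $\mathbf P_k\succeq0$ of given trace and obtains the rate
\[
u_k=\log\frac{\det\big(\mathbf I+\sum_{\ell}\mathbf H_\ell\mathbf P_\ell\mathbf H_\ell^\dagger\big)}{\det\big(\mathbf I+\sum_{\ell\ne k}\mathbf H_\ell\mathbf P_\ell\mathbf H_\ell^\dagger\big)}.
\]
Diagonal matrices give the parallel channels of \cite{MBML}. Minus the logarithm of the numerator is a convex potential. The rates and their first two derivatives are bounded by a polynomial in the size of the system and the largest signal-to-noise ratio $\rho$. Hence:

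\begin{corollary}
In every such channel, users who observe only their own rates, and know a bound $\rho$, can $\eps$-equilibrate in time $\poly(d)\log((2+\rho)/\eps)$. This holds however degenerate the channel matrices are.
\end{corollary}

\subsection{Variationally Stable Games}

A central controller can solve any variationally stable game with $\poly(d,\log(1/\eps))$ queries \cite{AFSZ}. Its subgames, however, may be intractable, so a group can fail without knowing which outsider it needs. In potential games influence is reciprocal, and independent random trials then expose the missing interaction (Appendix~\ref{apx:potential}).

\begin{theorem}\label{thm:potential}
Let $\delta\le\delta_\eps$ and $0<\alpha\le\frac12$. There is a randomized distributed policy which, in every variationally stable potential game, $\eps$-equilibrates in time $\poly(d,\log(1/\eps),\log(1/\alpha))$ with probability at least $1-\alpha$.
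\end{theorem}

Without a potential, information can be made to flow in one direction only. This defeats every distributed policy (Appendix~\ref{apx:lower}).

\begin{theorem}\label{thm:lower}
There is $c>0$ with the following property. For every large $n$ there are an accuracy $\eps=e^{-\poly(n)}$ and a class of games with $2n^2$ players on $n$-dimensional simplices such that:
\begin{enumerate}
\item Each payoff is concave in the player's own action. Each game has a unique equilibrium $q$, and \eqref{eq:VS} holds strictly for $x\ne q$.
\item An $\eps$-equilibrium can be found with $\poly(n)$ central queries.
\item For every distributed policy there is a game in the class in which, with probability at least $\frac12$, no $\eps$-equilibrium is played during the first $2^{cn}$ rounds.
\end{enumerate}
The last claim holds even if the players share their random bits and observe both their payoffs and their marginal utilities exactly.
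\end{theorem}

\begin{remark}
Thus neither the hypothesis on subgames in Theorem~\ref{thm:transfer} nor the potential in Theorem~\ref{thm:potential} can be dropped.
\end{remark}

\section{Conclusions and Future Directions}

We have shown that the logarithmic learning time sought in \cite{MBML} is attainable in every smooth convex potential game, and indeed in every smooth monotone game, from individual payoffs alone. In these games decentralization has only a polynomial cost. The same is true of variationally stable potential games, and false for variationally stable games in general.

Our policies are cooperative protocols. They rely on a common clock, on distinct indices and on accurate measurements, and their exploratory rounds may be far from equilibrium. Their dependence on the number of players is also too large for practical use. It remains open to determine the right power of $K$, and whether logarithmic time is possible without synchronization.

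\appendices

\section{Signaling Through the Game}\label{apx:signal}

Throughout Appendices~\ref{apx:signal}--\ref{apx:potential}, we have $\eta\le2^{-12}$, $\delta\le\eta^4$ and
\begin{equation}\label{eq:param}
h=\sqrt\eta,\qquad\beta=8d^{3/2}h.
\end{equation}
All procedures follow a timetable that is fixed in advance. A player with nothing to do keeps his current action, except during the passes defined below.

The \emph{probes} of player $k$ at $x$ are the profiles $x^{k,0},\dots,x^{k,d_k}$. In $x^{k,0}$ the action $x_k$ is replaced by $(1-h)x_k$, and in $x^{k,a}$, $a\ge1$, it is replaced by $(1-h)x_k+(h/d)e_a$. These actions are feasible by convexity. Let $D_k(x)$ be the vector with entries
\[
D_{ka}(x)=(d/h)\big(u_k(x^{k,a})-u_k(x^{k,0})\big).
\]
Taylor's formula at $x^{k,0}$ and the Lipschitz bound give
\begin{equation}\label{eq:probe}
|D_k(x)-v_k(x)|\le2h.
\end{equation}
Errors of size $\eta$ in the payoffs change $D_k$ by at most $2d^{3/2}h$. Such payoffs therefore determine $v_k(x)$ to within $\beta$, and $\gap_k(x)$ to within $2\beta$. We call the latter estimate the \emph{measured gap}. All players together have at most $2d$ probes at $x$.

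A \emph{switch owned by $j$} is a pair of profiles $(w,w')$ that differ at most in the action of $j$. To \emph{store} it, the players play $w$ and $w'$ once, and each remembers his own two actions and two observations. The timetable specifies the owner of each stored switch. A player $i\ne j$ \emph{hears} the switch if his two observations differ by more than $\eta$, and we then say that $j\to i$ is a \emph{link}.

Let $A_i$ be the set of players, including $i$, from which $i$ can be reached along links. The strongly connected components of the link graph are the \emph{groups}. The \emph{leader} of a group is its member of least index.

Suppose that $N$ switches are in use. A \emph{pass} consists of one round for each of them. In the round of $(w,w')$, everyone except the owner $j$ plays his action in $w$. The owner plays a point of the segment $[w_j,w_j']$, by default $w_j$. Thus every link is available in every pass, although third parties do not know that it exists.

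\begin{lemma}\label{lem:bits}
In $\bigoh(K^3)$ passes, every player $i$ learns $A_i$, his group, and the links within his group. After that, a member of a group can broadcast a bit to the group in $K$ passes.
\end{lemma}

\begin{IEEEproof}
Player $j$ sends a bit by playing $w_j$ or $w_j'$ in all of his switches. If $i$ hears one of them, his new observation is within $2\delta$ of the corresponding stored observation. Since $\eta>4\delta$, he decodes the bit correctly.

To \emph{flood} a bit, the source holds that bit and everyone else holds $0$. For $K$ passes, each player sends the maximum of the bits he has held or received. At the end, all players reachable from the source hold its bit, and the others hold $0$.

Let each player in turn flood a $1$, followed by the $K$ bits which describe his incoming links. Then $i$ knows $A_i$ and all the links within $A_i$, which determine his group. A path between two members of a group stays within the group, so a group can also flood on its own.
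\end{IEEEproof}

\begin{lemma}\label{lem:numbers}
After $\bigoh(K^3\log(N/\eta))$ passes of preparation, a member of a group can broadcast to the group any number in $[-2,2]$, rounded to the nearest multiple of $\eta$, in $3K$ passes.
\end{lemma}

\begin{IEEEproof}
We prepare each link $j\to i$ within the group separately. Player $i$ broadcasts the position in the list of a switch $(w,w')$ of $j$ that he hears. The function $f(s)=u_i(w+s(w'-w))$ has a $4$-Lipschitz derivative on $[0,1]$, and its stored values at $0$ and $1$ differ by more than $\eta$.

The two players now bisect. In one pass $j$ plays the midpoint of the current interval, and $i$ stores his observation. Then $i$ broadcasts which half has the larger absolute difference of stored endpoint values. They stop at an interval $[s,s+\ell]$ with $\eta^2\le\ell<2\eta^2$. Its stored endpoint values $f_0,f_1$ satisfy $|f_1-f_0|\ge\eta\ell$. There are at most $K^2$ links, which gives the stated cost of preparation.

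If $j$ later plays the point with parameter $s+r\ell$, where $r\in[0,1]$, then the observation of $i$ differs from $(1-r)f_0+rf_1$ by at most $\ell^2/2+2\delta\le3\ell^2$. So $i$ recovers $r$ to within $3\ell/\eta\le6\eta$, and he decodes multiples of $13\eta$ exactly. This is an alphabet of at least $1/(13\eta)\ge\eta^{-1/2}$ symbols, so three symbols encode the rounded number. Each symbol is relayed along a spanning tree of the group directed away from the sender, one link per pass.
\end{IEEEproof}

The next lemma is the source of new links. Suppose that $j$ moves, so that the profile changes from $w$ to $w'$; we allow $w'=w$. For each $i\ne j$ and $1\le a\le d_i$, the profiles
\[
w^{i,0},\quad w^{i,a},\quad (w')^{i,0},\quad (w')^{i,a}
\]
form a rectangle. Two of its sides are switches of $j$, and two are switches of $i$. To \emph{record} the move is to store all the sides of all these rectangles, which makes at most $4d$ switches.

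\begin{lemma}\label{lem:move}
If a recorded move of $j$ has $|v_i(w')-v_i(w)|>\beta$ for some $i\ne j$, then its switches give a link $j\to i$. In a potential game, they also give a link $i\to j$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:param} and \eqref{eq:probe}, we have $|D_i(w')-D_i(w)|>4d^{3/2}h$. Hence, for some $a$, the mixed second difference of $u_i$ over the rectangle exceeds $4h^2=4\eta$ in absolute value. So $u_i$ changes by more than $2\eta\ge\eta+2\delta$ along one of the two sides owned by $j$, and $i$ hears that switch.

In a potential game, the mixed differences of $u_i$ and $u_j$ both equal that of $-\Phi$. Therefore $j$ also hears one of the sides owned by $i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:transfer}]
The bound on $\eta$ gives $\beta\le\eps/(8K^3)$. Define the thresholds
\begin{equation}\label{eq:theta}
\theta_n=\eps/2+4K\beta(n-1),
\end{equation}
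so that $\theta_n\le\eps$ for $n\le K^2+1$.

\emph{The policy.} Start at $x=0$ with no switches, perform $K^2$ \emph{sweeps}, and then keep the current profile forever. The passes of a sweep use only the switches stored in earlier sweeps, and each sweep begins with Lemma~\ref{lem:bits}. It continues with $K^2$ slots of equal length, labeled by $\play\times\play$ in lexicographic order. A group with leader $\ell$ takes the slot $(|A_\ell|,\ell)$, which all its members can identify. In its slot of sweep $n$, the group $S$ does the following.
\begin{enumerate}
\item Its members measure their gaps at the current profile, one at a time, and broadcast whether the result exceeds $\theta_n$.
\item If some result does, the group prepares its links as in Lemma~\ref{lem:numbers} and runs the central procedure for its subgame. To make a query, the members play the requested actions while the outsiders keep theirs, and then broadcast their observed payoffs. The errors are at most $\delta+\eta/2\le\eta$. All members have the same transcript, so they agree on each query and on the output.
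\item For $j=1,\dots,K$ in turn, a move of $j$ is recorded. If $j\in S$ and the procedure was run, $j$ moves to his part of its output. Otherwise $j$ stays where he is.
\end{enumerate}
Step 3 is also carried out in empty slots, so the timetable does not depend on the links.

\emph{Correctness.} The sets $A_i$ only grow from one sweep to the next, and $K\le\sum_i|A_i|\le K^2$. Hence there is a sweep $n\le K^2$ whose new switches enlarge none of them.

Consider a player $i$ in this sweep. At the end of his group's slot, his gap is at most $\theta_n+2\beta$, whether or not the group has moved. Let $j$ be a player who changes his action later in the sweep. Then $j\notin A_i$: otherwise, since $j$ is in another group, we would have $A_j\subsetneq A_i$, and the slot of $j$ would have come earlier. By the choice of $n$, this move creates no link $j\to i$. By Lemma~\ref{lem:move}, it changes $v_i$ by at most $\beta$, and so it changes $\gap_i$ by at most $2\beta$.

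There are at most $K-1$ such moves. At the end of the sweep, all gaps are therefore at most $\theta_n+2K\beta\le\theta_{n+1}-2\beta$. The profile is an $\eps$-equilibrium. No gap measured at this profile exceeds $\theta_{n+1}$, so no group changes its action in any later sweep.

\emph{Time.} There are $K^4$ slots, so $N\le4dK^5$. Each slot takes $\bigoh(K^3\log(1/\eta)+K^2Q)$ passes and $\bigoh(dK+Q)$ other rounds, and each pass takes at most $N$ rounds. This gives the stated bound.
\end{IEEEproof}

\section{Convergence Speed in Monotone Games}\label{apx:monotone}

In this appendix and the next, we set
\[
\beta=2^{-12}\eps^2K^{-3}
\]
and define $\eta$ by \eqref{eq:param}. Then $\eta$ satisfies the hypothesis of Theorem~\ref{thm:transfer}, and $\delta_\eps\le\eta^4$.

The following lemma is an inexact version of the extra-gradient ellipsoid method of \cite{AFSZ}, with the cut taken from Tseng's splitting method \cite{Tseng00}. We include a proof because we need it for arbitrary subgames.

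\begin{lemma}\label{lem:list}
Fix a subgame on $S$ of any game, and let $F(y)=-v_S(y;x_{-S})$. For some $J=\bigoh(d^2\log(d/\eps))$, a deterministic procedure with at most $4dJ$ central queries of tolerance $\eta$ produces a list of at most $J$ triples $(y^t,r_t,\xi_t)$. Here $y^t\in X_S$, $r_t\ge0$, and $\xi_t$ is an affine function on $X_S$. They satisfy:
\begin{enumerate}
\item[(i)] If $r_t\le\eps/16$, then $y^t$ is an $\eps/2$-equilibrium of the subgame.
\item[(ii)] $\xi_t(z)\ge\ip{F(y^t)}{y^t-z}+r_t^2/2-6K\beta$ for all $z\in X_S$.
\item[(iii)] For every $z\in X_S$, some $t$ has $\xi_t(z)\le0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
At any point, the probes give an estimate $\hat F$ with error at most $\beta$ for each player. Let $\Pi$ be the Euclidean projection onto $X_S$. Run the central-cut ellipsoid method from the ball of radius $\sqrt K+1$ about the origin. If $c$ is the center at step $t$, compute
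\begin{gather*}
a=\Pi(c),\qquad y=\Pi\big(c-\tfrac12\hat F(a)\big),\\
g=c-y-\tfrac12\hat F(a)+\tfrac12\hat F(y).
\end{gather*}
Put $y^t=y$, $r_t=|g|$ and $\xi_t(z)=2\ip g{c-z}-2\beta|g|$. If $g=0$, stop. Otherwise keep the half-space $\{z:\ip g{z-c}\le0\}$.

The vector $g-\frac12\hat F(y)$ lies in the normal cone of $X_S$ at $y$. So, for $k\in S$ and $z\in X_S$,
\begin{equation}\label{eq:normal}
\ip{F_k(y)}{y_k-z_k}\le2\ip{g_k}{y_k-z_k}+2\beta.
\end{equation}
Hence $\gap_k\le4|g|+2\beta$, which proves (i).

Next, let $p=c-y$. Since $\Pi$ is nonexpansive, $|a-y|\le|p|$, and so $|g-p|\le|p|/2+\beta\sqrt K$. It follows that
\[
2\ip gp=|g|^2+|p|^2-|g-p|^2\ge|g|^2-2K\beta^2.
\]
Adding \eqref{eq:normal} over $k\in S$ gives
\[
2\ip g{c-z}\ge\ip{F(y)}{y-z}+|g|^2-4K\beta,
\]
and (ii) follows from $2\beta|g|\le|g|^2/2+2\beta^2$.

If some $g$ vanishes, (iii) is immediate. Otherwise, suppose that $\xi_t(z)>0$ for all $t$. Then the ball of radius $\beta$ about $z$ survives every cut, so it lies in the last ellipsoid. Each step multiplies the volume by at most $e^{-1/(2d+2)}$ \cite{GLS}. This is a contradiction once $J>2d(d+1)\log((\sqrt K+1)/\beta)$.
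\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:monotone}]
Suppose that a subgame satisfies \eqref{eq:VS} at some $q\in X_S$. By (ii) and (iii) with $z=q$, some $t$ has $r_t^2\le12K\beta\le(\eps/16)^2$. By (i), the point $y^t$ with the smallest $r_t$ is then an $\eps/2$-equilibrium. Every subgame of a monotone game is monotone, and hence satisfies \eqref{eq:VS}. Theorem~\ref{thm:transfer} therefore applies with $Q=\bigoh(d^3\log(d/\eps))$.
\end{IEEEproof}

\section{Variationally Stable Potential Games}\label{apx:potential}

By (iii) and the minimax theorem, a group can compute from its list a probability vector $\mu$ such that $\sum_t\mu_t\xi_t(z)\le0$ for all $z\in X_S$. Certificates of this type appear in \cite{NOR,AFSZ}. The next lemma lets several groups use their certificates together without communicating.

\begin{lemma}\label{lem:sample}
Consider $m\le K$ lists of at most $J$ real numbers, each with a probability vector under which its mean is nonpositive. Draw one entry from each list independently: uniformly with probability $1/(2K)$, and according to the given vector otherwise. Then the sum of the entries drawn is nonpositive with probability at least $1/(4K^2J)$.
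\end{lemma}

\begin{IEEEproof}
Let $-M\le0$ be the smallest entry of all the lists. It is drawn with probability at least $1/(2KJ)$. Independently, with probability at least $\frac12$, all the other lists use their given vectors. Conditionally on this, the sum $Z$ of their entries has nonpositive mean and satisfies $Z\ge-(m-1)M$. If $M=0$, then $Z=0$ almost surely. If $M>0$, Markov's inequality for $Z+(m-1)M$ gives $\Pr(Z\le M)\ge1/m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:potential}]
Let $x$ be the current profile, and let $y$ be a profile of which each player knows his own part. To \emph{audit} $y$, the players do the following for each $\ell\in\play$. They start from $(y_S;x_{-S})$, where $S$ is the group led by $\ell$, or is empty if there is no such group. Players $j=1,\dots,K$ then move to $y_j$ in turn, and every move is recorded. An audit does not change the current profile.

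Set $R=\lceil4K^2J\log(K/\alpha)\rceil$. The policy starts at $x=0$ with no switches, performs $K$ stages, and then keeps its current profile. Passes use only the switches of earlier stages. Stage $n$ is as follows.
\begin{enumerate}
\item The players find their groups by Lemma~\ref{lem:bits}. In a slot indexed by its leader, each group $S$ runs Lemma~\ref{lem:list} against $x_{-S}$, using Lemma~\ref{lem:numbers} for the queries, and computes its vector $\mu$. Its members also broadcast whether their measured gaps at $x$ exceed the threshold $\theta_n$ of \eqref{eq:theta}.
\item There are $R$ independent trials. In each one, every leader draws an index $t$ as in Lemma~\ref{lem:sample} and broadcasts it to his group. The profile formed by the selected points $y^t$ is audited.
\item A group sets $x'_S=x_S$ if none of its measured gaps exceeded $\theta_n$. Otherwise $x'_S$ is its point $y^t$ with the smallest $r_t$. The profile $x'$ is audited, and then replaces $x$.
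\end{enumerate}
The number of switches and the number of passes are both polynomial in $d$, $J$ and $R$, which gives the time bound.

Let $q$ satisfy \eqref{eq:VS}. Call a trial \emph{good} if the selected values $\xi_t(q_S)$ have a nonpositive sum over the groups $S$. The lists are fixed before the trials are drawn. So, by Lemma~\ref{lem:sample}, every stage contains a good trial with probability at least $1-\alpha$. Assume that this is the case.

The number of groups can decrease at most $K-1$ times, so there is a stage $n\le K$ whose new switches merge no groups. In this stage, Lemma~\ref{lem:move} shows that no recorded move changes the marginal utility of a player in another group by more than $\beta$, since that would create links in both directions. Hence every profile $y$ audited in this stage satisfies
\begin{equation}\label{eq:decouple}
|v_i(y)-v_i(y_S;x_{-S})|\le(K-1)\beta
\end{equation}
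for every group $S$ and every $i\in S$.

Let $y$ be the profile of a good trial, and let $r_S$ be the value of $r_t$ selected by $S$. Summing (ii) over the groups, and then using \eqref{eq:decouple} and \eqref{eq:VS}, we obtain
\begin{align*}
0&\ge-\ip{v(y)}{y-q}-2K^2\beta+\tfrac12\textstyle\sum_Sr_S^2-6K^2\beta\\
&\ge\tfrac12\textstyle\sum_Sr_S^2-8K^2\beta.
\end{align*}
Thus $r_S^2\le16K^2\beta\le(\eps/16)^2$ for every group. By (i), each group's point with the smallest $r_t$ is an $\eps/2$-equilibrium of its subgame.

In both cases of Step 3, it follows that the members of $S$ have gaps at most $\theta_n+2\beta$ at $(x'_S;x_{-S})$. By \eqref{eq:decouple}, all gaps at $x'$ are at most $\theta_n+2K\beta\le\theta_{n+1}-2\beta$. So $x'$ is an $\eps$-equilibrium, and every later stage keeps it.
\end{IEEEproof}

\section{An Exponential Lower Bound}\label{apx:lower}

We use Babichenko's lower bound for approximate fixed points \cite{Bab16}, which extends that of \cite{HPV} to randomized algorithms. In distributional form, it reads as follows.

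\emph{There are constants $\lambda,\eps_0,c_0>0$ such that, for all large $n$, there is a random map $f\colon[0,1]^n\to[0,1]^n$, $\lambda$-Lipschitz in the maximum norm, with this property: a deterministic algorithm that evaluates $f$ at most $2^{c_0n}$ times outputs a point $z$ with $|f(z)-z|_\infty\le\eps_0$ with probability at most $\frac12$.}

Our games consist of a chain of such problems. Each problem has a secret vertex, which affects only the players further down the chain. If one player guesses his vertex badly, weights chosen as in a gambler's doubling strategy make \eqref{eq:VS} hold. The equilibrium becomes visible only when all the guesses are good at once.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
\emph{Smoothing.} Let $\pi$ be the coordinatewise projection onto $[0,1]^n$, and let $\gamma=\eps_0/(2\lambda)$. For $p\in\mathbb Z^n$, put $t_0=0$, $t_i=z_i/\gamma-p_i$ and
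\[
\phi_p(z)=\prod_{i,j=0}^n(1-t_i+t_j)_+^2.
\]
The quantity $\min_{i,j}(1-t_i+t_j)_+$ is the barycentric weight of $p$ at $z/\gamma$ in the standard (Freudenthal) triangulation of $\R^n$. Hence at most $n+1$ of the $\phi_p(z)$ are nonzero, their sum is at least $(n+1)^{-2(n+1)^2}$, and $\phi_p(z)>0$ implies $|z-\gamma p|_\infty<\gamma$. Define
\[
G(z)=z-\frac{\sum_p\phi_p(z)f(\pi(\gamma p))}{\sum_p\phi_p(z)}
\]
on the simplex $\Sigma=\{z\ge0:\sum_iz_i\le n\}$, which contains the cube.

One value of $G$ requires at most $n+1$ values of $f$. The map $G$, its derivative and the Lipschitz constant of its derivative are bounded by $e^{\poly(n)}$. Also, the fraction above is within $\eps_0/2$ of $f(\pi(z))$ in the maximum norm. So if $|G(z)|_\infty\le\eps_0/2$, then $\pi(z)$ is an $\eps_0$-fixed point of $f$.

Set $\kappa=\eps_0^2/12$. Since $z-G(z)\in\Sigma$, some vertex $a$ of $\Sigma$ satisfies $\ip{G(z)}{z-a}\ge|G(z)|^2$. Therefore
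\begin{equation}\label{eq:vertex}
|G(z)|_\infty>\eps_0/2\ \Longrightarrow\ \max_a\ip{G(z)}{z-a}>3\kappa,
\end{equation}
where the maximum is over the $n+1$ vertices.

\emph{The vector field.} Let $m=n^2$. Draw independently $m$ copies $G_1,\dots,G_m$ of $G$ and $m$ uniform vertices $a_1,\dots,a_m$ of $\Sigma$, and write $a=(a_1,\dots,a_m)$. Fix a smooth $\zeta\colon\R\to[0,1]$ which equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. For $x\in\Sigma^m$, define
\begin{gather*}
\psi_k=\ip{G_k(x_k)}{x_k-a_k},\qquad \omega=\prod_{k=1}^m\zeta(\psi_k/\kappa),\\
s_1=1,\qquad s_{k+1}=s_k\big(1-\psi_k/(2\kappa)\big)_+^2,\\
F_k(x)=(1-\omega)\,s_kG_k(x_k)+\omega\,(x_k-a_k).
\end{gather*}
The inequality $(1-t/2)_+^2\ge1-t$ gives $s_k\psi_k\ge\kappa(s_k-s_{k+1})$. If $\omega<1$, then some $\psi_k$ exceeds $2\kappa$, so $s_{m+1}=0$ and $\sum_ks_k\psi_k\ge\kappa$. Since $|x-a|^2\le2n^4$, we obtain for all $x$
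\begin{equation}\label{eq:strong}
\ip{F(x)}{x-a}\ge(1-\omega)\kappa+\omega|x-a|^2\ge\nu|x-a|^2,
\end{equation}
where $\nu=\min\{1,\kappa/(2n^4)\}$. The field $F$, its derivative and the Lipschitz constant of its derivative are bounded by some $\Lambda=e^{\poly(n)}$ that does not depend on the draw.

\emph{The game.} For each $k\le m$ there is a pair of players, who choose $x_k\in\Sigma$ and $y_k\in\Sigma$. Their respective payoffs are
\begin{gather*}
-\ip{F_k(y)}{x_k}-\tfrac\Lambda2|x_k-y_k|^2,\\
-\ip{F_k(x)}{y_k}-\tfrac\Lambda2|x_k-y_k|^2.
\end{gather*}
Each payoff is concave in the player's own action. With $q=(a,a)$, we have
\begin{align*}
-\ip{v(x,y)}{(x,y)-q}={}&\ip{F(x)}{x-a}+\ip{F(y)}{y-a}\\
&+\ip{F(y)-F(x)}{x-y}\\
&+\Lambda|x-y|^2.
\end{align*}
The last two terms have a nonnegative sum. By \eqref{eq:strong}, the total is at least $\nu(|x-a|^2+|y-a|^2)$. An equilibrium exists \cite{Rosen}, and this inequality forces it to be $q$. This proves the first claim.

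By the same inequality, an $\eps'$-equilibrium satisfies $\nu|x-a|^2\le2m\eps'$. Since $\psi_k\le2n|x-a|$, there is $\eps'=1/\poly(n)$ such that every $\eps'$-equilibrium has $\omega(x)=1$.

To normalize the game, map $\Sigma$ to a regular simplex inscribed in the unit ball, which does not change the gaps, and divide all payoffs by one factor $e^{\poly(n)}$. This turns $\eps'$ into $\eps=e^{-\poly(n)}$. The second claim now follows from Lemma~\ref{lem:list} with $S=\play$, as in the proof of Theorem~\ref{thm:monotone}.

\emph{Distributed policies.} Fix a policy and all of its random bits, and let $T=\lfloor2^{cn}\rfloor$ with $0<c<\min\{c_0,\frac13\}$. Consider the auxiliary process in which the feedback is computed with $s_kG_k$ in place of $F_k$; the policy is extended arbitrarily to any histories on which it is undefined. The feedback of pair $k$ depends only on $x_k$, $y_k$, $F_k(x)$ and $F_k(y)$. So the actions in the true and auxiliary processes agree up to and including the first round in which $\omega(x)>0$ or $\omega(y)>0$.

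In the auxiliary process, $s_k$ involves only the pairs $j<k$. By induction on $k$, the actions of pair $k$ are thus determined by $(G_j,a_j)_{j<k}$ and $G_k$. In particular, they do not depend on $a_k$.

Condition on $(G_j,a_j)_{j<k}$, and fix a round $t\le T$. Pair $k$ is now a deterministic algorithm which evaluates its own copy of $f$ at most $2(n+1)T\le2^{c_0n}$ times. With probability at least $\frac12$, its action $x_k$ in round $t$ therefore has $|G_k(x_k)|_\infty>\eps_0/2$. By \eqref{eq:vertex} and the independence of $a_k$, we get $\psi_k>3\kappa$ with conditional probability at least $1/(2n+2)$.

The values $\psi_j$ for $j<k$ are determined by the conditioning. Hence, in round $t$,
\[
\Pr\big(\omega(x)>0\big)\le\Big(1-\frac1{2n+2}\Big)^{n^2}\le e^{-n/3},
\]
and the same holds for $y$. With probability at least $1-2Te^{-n/3}\ge\frac12$, the two processes therefore agree for $T$ rounds and $\omega(x)=0$ throughout, so no $\eps$-equilibrium is played. Averaging over the random bits of the policy yields a fixed game with this property, which proves the third claim.
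\end{IEEEproof}

\end{document}
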